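# A sharp remainder term in the noncommutative Hunter inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcia and Volčič proved that the symmetrized complete homogeneous polynomial $H_{2d}$ in $n$ hermitian operators is a sum of $\binom{n-1+d}{d}$ hermitian squares. They also found the best constant in $H_{2d}(X)\succeq\mu_{n,d}\sum X_i^{2d}$. We strengthen both statements. For all $n,d\ge2$ and all $\mu\le\mu_{n,d}$ we determine the best constant $c$ in
$$\Big(H_{2d}(X)-\mu\sum X_i^{2d}\Big)^{1/d}\succeq c^{1/d}\sum X_i^2 .$$
It is at least $1/(2d)!$, even at $\mu=\mu_{n,d}$. We also find the optimal additional term in $(\sum X_i)^2$ and the exact range of powers for which the inequality persists. Finally, we give an explicit sum of hermitian squares of minimal length in which every coefficient is nonnegative. Both conjectures of Garcia and Volčič follow.

## 1. Introduction

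Let $h_m$ be the sum of all monomials of degree $m$ in $n$ commuting variables. Its symmetrized noncommutative lift $H_m$ is defined as follows: a word of length $m$ containing the letter $x_i$ exactly $a_i$ times has coefficient $a_1!\cdots a_n!/m!$.

Throughout, $n\ge2$ and $X=(X_1,\dots,X_n)$ is a tuple of bounded hermitian operators on a Hilbert space. The symbol $\succeq$ denotes the Löwner order. Put
$$N=\binom{n-1+d}{d},\qquad \Delta=\begin{cases}1,&d\text{ odd},\\ n-1,&d\text{ even},\end{cases}\qquad \mu_{n,d}=\frac{\binom{n-1+2d}{2d}}{N(N+\Delta)} .$$

### 1.1. Known results

For real scalars, Hunter [H] proved $h_{2d}(x)\ge\|x\|_2^{2d}/(2^dd!)$. Baston [B] added a term depending on $\sum x_i$. Brazitikos and Pandis [BP] proved Hunter's conjecture that, for even $n$, the best constant is $n^{-d}\binom{n/2+d-1}{d}$. Brazitikos, Tang and Tkocz [BTT] extended Hunter's bound to all moments of order $p\ge2$ of sums of exponential random variables.

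For operators, the best result I know of is the following.

**Theorem (Garcia–Volčič [GV, Theorem 1.1]).**

1. *$H_{2d}$ is a sum of $N$ hermitian squares of real noncommutative polynomials, and of no fewer.*
2. *$H_{2d}(X)\succeq\mu_{n,d}\sum_iX_i^{2d}$ for all $X$, and $\mu_{n,d}$ is best possible.*

They also showed that the literal analogue of Hunter's bound, $H_{2d}(X)\succeq c(\sum X_i^2)^d$, fails for every $c>0$ when $d\ge3$ [GV, Proposition 4.1]. They made two conjectures.

* **[GV, Conjecture 4.5].** For $n,d\ge2$, the kernel of $H_{2d}(X)-\mu_{n,d}\sum X_i^{2d}$ is $\bigcap_i\ker X_i$. They proved this for $n=d=2$.
* **[GV, Conjecture 4.6].** Let $G_{n,d}$ be the matrix, indexed by words of length $d$, whose $(u,v)$ entry is the coefficient of $u^*v$ in $H_{2d}$. Then $G_{n,d}$ is completely positive, that is, a sum of matrices $bb^T$ with $b$ an entrywise nonnegative vector. They verified this for small $n,d$.

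### 1.2. New results

Let $\xi=(\xi_1,\dots,\xi_n)$ have independent exponential coordinates of mean $1$. Let $V$ be the sample variance,
$$V(t)=\frac1{n(n-1)}\sum_{i<j}(t_i-t_j)^2=\frac1{n-1}\sum_i(t_i-\bar t\,)^2,\qquad \bar t=\frac1n\sum_it_i .$$
Define the positive rational numbers
$$\kappa_{n,d}=\frac{\mathbb E\,V(\xi)^d}{(2d)!},\qquad \eta_{n,d}=\frac{\mathbb E\,[\xi_1\xi_2V(\xi)^{d-1}]}{(2d)!}.$$
They are computed by expanding and using $\mathbb E\,\xi^a=a_1!\cdots a_n!$. For example,
$$\kappa_{2,d}=2^{-d},\qquad \kappa_{n,2}=\frac{n^2+7n-6}{24\,n(n-1)}.$$
For real $\mu\le\mu_{n,d}$, write
$$D_\mu=H_{2d}(X)-\mu\sum_iX_i^{2d},\qquad Q=\sum_iX_i^2,\qquad S=\sum_iX_i,$$
$$c_\mu=\kappa_{n,d}-\frac{\mu}{n^{d-1}},\qquad \beta_\mu=\frac{\eta_{n,d}}{c_\mu}.$$
The Garcia–Volčič inequality says that $D_\mu\succeq0$.

**Theorem 1.** *Let $n,d\ge2$ and $\mu\le\mu_{n,d}$. Then $c_\mu\ge1/(2d)!$, and for all $X$ and all $0<r\le2$,*
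$$D_\mu^{\,r/d}\ \succeq\ c_\mu^{\,r/d}\,\big(Q+\beta_\mu S^2\big)^r. \tag{1}$$
*For each $n,d,\mu$, this is optimal in the following senses.*

* **(a)** *The constant $c_\mu$ cannot be increased, even if the term $\beta_\mu S^2$ is dropped.*
* **(b)** *With $c_\mu$ fixed, the constant $\beta_\mu$ cannot be increased.*
* **(c)** *If $r>2$, there are no $c>0$ and $\beta\ge0$ such that $D_\mu^{r/d}\succeq c\,(Q+\beta S^2)^r$ for all real symmetric $5\times5$ matrices $X_i$.*

*Moreover:*

* **(d)** *If $\mu<\mu_{n,d}$, equality holds in (1) if and only if $X_i^2=\frac1nQ$ and $X_iX_j+X_jX_i=-\frac{2}{n(n-1)}Q$ for all $i\ne j$.*
* **(e)** *For fixed $d$, $\kappa_{n,d}\to1/(2d)!$ as $n\to\infty$.*

In particular,
$$\Big(H_{2d}(X)-\mu_{n,d}\sum_iX_i^{2d}\Big)^{1/d}\ \succeq\ \frac1{(2d)!^{1/d}}\sum_iX_i^2 .$$
By (a) and (e), this is the best constant independent of $n$. It would remain the best one if the subtracted term were omitted.

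The case $\mu=0$ of Theorem 1 solves the operator version of Hunter's extremal problem, for even and odd $n$: the best $c$ in $H_{2d}(X)^{1/d}\succeq c^{1/d}Q$ is $\kappa_{n,d}$. The Garcia–Volčič inequality and operator concavity of $y^{1/d}$ give $c=\mu_{n,d}/n^{d-1}$, which tends to $0$ as $n\to\infty$. The operator constant differs from the scalar one. For instance $\kappa_{5,2}=9/80$, which is below Hunter's $1/8$.

Theorem 1 has the following additive forms.

**Corollary 2.** *Let $n,d\ge2$.*

* **(a)** *Let $\mu\in\mathbb R$ and $c\ge0$. The inequality*
$$\langle H_{2d}(X)v,v\rangle\ge\mu\sum_i\|X_i^dv\|^2+c\Big(\sum_i\|X_iv\|^2\Big)^d$$
*holds for all $X$ and all unit vectors $v$ if and only if $\mu\le\mu_{n,d}$ and $c+\mu n^{1-d}\le\kappa_{n,d}$.*
* **(b)** *If the $X_i$ are matrices and $\mu\le\mu_{n,d}$, there is a unitary $U$ such that*
$$H_{2d}(X)\succeq\mu\sum_iX_i^{2d}+c_\mu\,U\Big(\sum_iX_i^2\Big)^dU^* .$$
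* **(c)** *Conjecture 4.5 of [GV] is true.*

The second theorem strengthens part 1 of the Garcia–Volčič theorem. Let $\mathcal I$ be the set of $k\in\mathbb Z_{\ge0}^n$ with $\sum k_i=d$, so $|\mathcal I|=N$. Write $k_{>i}=k_{i+1}+\dots+k_n$ and $\alpha_i(k)=2k_{>i}+n-i$. Define
$$\phi_k(t)=t_n^{k_n}\prod_{i=1}^{n-1}\ \sum_{j=0}^{k_i}(-1)^{k_i-j}\binom{k_i}{j}\binom{k_i+\alpha_i(k)}{j}t_i^{\,j}(t_{i+1}+\dots+t_n)^{k_i-j}.$$
Let $\tau$ be uniformly distributed on the simplex $\{t\in\mathbb R^n_{\ge0}:\sum t_i=1\}$. For noncommuting variables $x_i$, put
$$q_k=\mathbb E\big[\phi_k(\tau)(\tau_1x_1+\dots+\tau_nx_n)^d\big],\qquad \lambda_k=\prod_{i=1}^{n-1}\frac{\alpha_i(k)}{n-i}.$$

**Theorem 3.** *For $n\ge2$ and $d\ge1$,*
$$H_{2d}=\binom{n-1+2d}{2d}\sum_{k\in\mathcal I}\lambda_k\,q_k^2. \tag{2}$$
*Each $q_k$ is hermitian and has nonnegative rational coefficients. A word with letter counts $a\in\mathcal I$ occurs in $q_k$ if and only if $a_{>i}\le k_{>i}$ for all $i$.*

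*Consequently, $G_{n,d}$ is a sum of $N$ matrices $bb^T$ with $b$ entrywise nonnegative, and of no fewer. In particular, Conjecture 4.6 of [GV] is true.*

Complete positivity alone can also be read off from the simplex integral in [GV], since monomials are nonnegative on the simplex. The main content of Theorem 3 is that nonnegative coefficients and minimal length can be achieved together, by an explicit formula.

### 1.3. Sources of the methods

The representation of $h_m$ by exponential moments is well known (see [BP]), and its simplex form is the starting point of [GV]. The $\phi_k$ are a variant of the classical products of Jacobi polynomials on a simplex [DX]. For $n=2$ they are, up to sign and reflection, Chelyshkov's alternative Legendre polynomials [C]. Up to diagonal scaling, $[\mathbb E\,\tau^{a+b}]_{a,b\in\mathcal I}$ is the Bernstein mass matrix, for which Kirby [K, Theorem 4.5] gave a recursive triangular factorization. Formula (2) is a factorization of that kind, in closed form and with its signs determined.

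For Theorem 1, we view $D_\mu$ as a moment of a functional that is given by a signed measure but is nonnegative on squares. Using Cauchy–Schwarz and Hölder inequalities for such "pseudo-expectations" is a standard idea in the scalar sum-of-squares method [BBHKSZ]. Lemma 8 is a version in the Löwner order. For positive measures, inequalities of this type follow from Jensen's operator inequality [HP].

We use three standard facts about operators (see [Bh]):

* the Löwner–Heinz theorem: $0\preceq A\preceq B$ implies $A^p\preceq B^p$ for $0<p\le1$;
* inversion reverses the order of positive invertible operators;
* the Schur complement criterion for positivity of a $2\times2$ block operator.

A *form* is a homogeneous polynomial in $t\in\mathbb R^n$, with real coefficients unless stated otherwise. We write $e_1,\dots,e_n$ for the standard basis of $\mathbb R^n$, and
$$L(t)=\sum_it_iX_i,\qquad s(t)=\sum_it_i,\qquad (n)_m=n(n+1)\cdots(n+m-1).$$
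By Dirichlet's integral, every form $f$ of degree $m$ satisfies
$$\mathbb Ef(\xi)=(n)_m\,\mathbb Ef(\tau). \tag{3}$$
Comparing the coefficients of each word gives
$$H_{2d}(X)=\frac{\mathbb E\,L(\xi)^{2d}}{(2d)!}=\binom{n-1+2d}{2d}\,\mathbb E\,L(\tau)^{2d}. \tag{4}$$
This identity also holds in the free algebra.

## 2. Proof of Theorem 3

For integers $m\ge0$ and $\alpha\ge1$, consider the shifted Jacobi polynomial
$$J_m^\alpha(u)=\frac{(-1)^m}{m!\,(1-u)^{\alpha}}\frac{d^m}{du^m}\big[u^m(1-u)^{m+\alpha}\big]=\sum_{j=0}^m(-1)^{m-j}\binom mj\binom{m+\alpha}ju^j(1-u)^{m-j}.$$
Note that $J_m^\alpha(0)=(-1)^m$ and $J_m^\alpha(1)=\binom{m+\alpha}m$.

**Lemma 4.** *Write $J=J_m^\alpha$, and let $p$ denote a polynomial in one variable.*

1. *If $\deg p<m$, then $\int_0^1(1-u)^\alpha Jp\,du=0$.*
2. *If $a\ge0$ and $0\le g<\alpha$ are integers, then $\int_0^1u^a(1-u)^{\alpha-1-g}J\,du>0$.*
3. *If $\deg p\le m$, then $\alpha\int_0^1(1-u)^{\alpha-1}Jp\,du=p(1)/J(1)$.*

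*Proof.* Let $f$ be a rational function whose only possible finite pole is at $1$, of order at most $\alpha$. Integrating by parts $m$ times gives
$$\int_0^1(1-u)^\alpha Jf\,du=\frac1{m!}\int_0^1u^m(1-u)^{m+\alpha}f^{(m)}\,du, \tag{5}$$
since every boundary term is $O(u)$ at $0$ and $O(1-u)$ at $1$. This proves part 1.

For part 2, take $f=u^a(1-u)^{-1-g}$. Its Taylor coefficients at $0$ are nonnegative, and infinitely many are positive. Hence $f^{(m)}>0$ on $(0,1)$.

For part 3, write $p=p(1)+(1-u)p_1$. By part 1 it suffices to treat $p=1$. With $f=(1-u)^{-1}$, the right side of (5) is $\int_0^1u^m(1-u)^{\alpha-1}du=1/(\alpha J(1))$. ∎

Give the $N$-dimensional space of forms of degree $d$ the inner product $(p,q)=\mathbb E[p(\tau)q(\tau)]$.

**Lemma 5.** *The $\phi_k$, $k\in\mathcal I$, form an orthogonal basis, and $(\phi_k,\phi_k)=1/\lambda_k$. For $a\in\mathcal I$, the number $(t^a,\phi_k)$ is positive if $a_{>i}\le k_{>i}$ for all $i$, and is zero otherwise.*

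*Proof.* Use the standard coordinates
$$\tau_i=u_i\prod_{j<i}(1-u_j)\quad(i<n),\qquad \tau_n=\prod_{j<n}(1-u_j).$$
Here $u_1,\dots,u_{n-1}$ are independent, and $u_i$ has density $(n-i)(1-u)^{n-i-1}$ on $[0,1]$. Since $\tau_{i+1}+\dots+\tau_n=\prod_{j\le i}(1-u_j)$,
$$\tau^a=\prod_{i<n}u_i^{a_i}(1-u_i)^{a_{>i}},\qquad \phi_k(\tau)=\prod_{i<n}J_{k_i}^{\alpha_i(k)}(u_i)\,(1-u_i)^{k_{>i}}.$$
So all the inner products in question factor into integrals in one variable.

The $i$th factor of $(\phi_k,\phi_k)$ is $(n-i)/\alpha_i(k)$, by Lemma 4(3) with $p=J$.

Let $k\ne l$, and let $i<n$ be the first index at which they differ, say $l_i<k_i$. Then $l_{>i}=k_{>i}+k_i-l_i$. The $i$th factor of $(\phi_k,\phi_l)$ is therefore
$$(n-i)\int_0^1(1-u)^{\alpha_i(k)}J_{k_i}^{\alpha_i(k)}(u)\Big[(1-u)^{k_i-l_i-1}J_{l_i}^{\alpha_i(l)}(u)\Big]du .$$
The bracket has degree less than $k_i$, so this vanishes by Lemma 4(1). Thus the $N$ forms $\phi_k$ are an orthogonal basis.

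Finally, put $g_i=k_{>i}-a_{>i}$. Then $g_0=0$ and $g_i=g_{i-1}+a_i-k_i$, and $g_i<\alpha_i(k)$ for $1\le i<n$. The $i$th factor of $(t^a,\phi_k)$ is
$$(n-i)\int_0^1u^{a_i}(1-u)^{\alpha_i(k)-1-g_i}J_{k_i}^{\alpha_i(k)}(u)\,du .$$
If all $g_i\ge0$, every factor is positive by Lemma 4(2). Otherwise take the first $i$ with $g_i<0$. Then $u^{a_i}(1-u)^{-1-g_i}$ is a polynomial of degree $k_i-1-g_{i-1}<k_i$, and the $i$th factor vanishes by Lemma 4(1). ∎

*Proof of Theorem 3.* Expansion in the orthogonal basis gives
$$\Big(\sum_it_ix_i\Big)^d=\sum_k\lambda_k\phi_k(t)\,q_k .$$
Square this identity, set $t=\tau$, and take expectations. Orthogonality and (4) give (2).

The coefficient in $q_k$ of a word with letter counts $a$ is the rational number $(t^a,\phi_k)$. It is unchanged when the word is reversed, so $q_k$ is hermitian. Lemma 5 gives its sign.

Let $b_k$ be the coefficient vector of $q_k$. Comparing coefficients of $u^*v$ in (2) gives
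$$G_{n,d}=\binom{n-1+2d}{2d}\sum_k\lambda_kb_kb_k^T .$$
By Lemma 5 the matrix $[(t^a,\phi_k)]$ is invertible, so the $b_k$ are linearly independent. Hence $G_{n,d}$ has rank $N$, and no shorter sum exists. ∎

## 3. A functional that is nonnegative on squares

From now on $d\ge2$. For a form $f$ of degree $2d$, define
$$\Lambda_\mu(f)=\frac{\mathbb Ef(\xi)}{(2d)!}-\mu\sum_{i=1}^nf(e_i).$$
We apply linear functionals to forms with operator coefficients by $\Lambda(\sum_at^aB_a)=\sum_a\Lambda(t^a)B_a$. By (4), and since $V(e_i)=1/n$,
$$\Lambda_\mu(L^{2d})=D_\mu,\qquad \Lambda_\mu(V^d)=c_\mu,\qquad \Lambda_\mu(t_1t_2V^{d-1})=\eta_{n,d}. \tag{6}$$

The next lemma restates the Garcia–Volčič inequality. Section 2 gives a short version of their computation [GV, Propositions 3.2 and 3.3].

**Lemma 6.** *If $\mu\le\mu_{n,d}$, then $\Lambda_\mu(p^2)\ge0$ for every form $p$ of degree $d$. The inequality is strict if $\mu<\mu_{n,d}$ and $p\ne0$.*

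*Proof.* Let $\psi_i$ be the form of degree $d$ that equals $J_d^{n-1}(t_i)$ on the simplex. Then $\psi_1=\phi_{(d,0,\dots,0)}$. By Lemma 5, $\psi_1$ is orthogonal to every monomial of degree $d$ except $t_1^d$. By Lemma 4(3), $(t_1^d,\psi_1)=1/N$. By symmetry,
$$p(e_i)=N\,(p,\psi_i)\qquad\text{for all }i .$$
The Gram matrix of the $\psi_i$ thus has entries $\psi_j(e_i)/N$. These equal $1$ on the diagonal and $(-1)^d/N$ off it, so its largest eigenvalue is $1+\Delta/N$. Hence
$$\sum_ip(e_i)^2\le N(N+\Delta)\,(p,p).$$
By (3), this says $\Lambda_{\mu_{n,d}}(p^2)\ge0$.

Now let $\mu<\mu_{n,d}$ and $p\ne0$. If some $p(e_i)\ne0$, then $\Lambda_\mu(p^2)>\Lambda_{\mu_{n,d}}(p^2)\ge0$. Otherwise $\Lambda_\mu(p^2)=\mathbb E\,p(\xi)^2/(2d)!>0$. ∎

**Lemma 7.** *If $\mu\le\mu_{n,d}$, then $c_\mu\ge1/(2d)!$.*

*Proof.* Since $c_\mu$ decreases with $\mu$, we may take $\mu=\mu_{n,d}$. If $n=d=2$, then $c_\mu=\frac14-\frac5{24}=\frac1{24}$. Assume $(n,d)\ne(2,2)$. Then $N\ge n+2$ and $N\ge n(n+1)/2$, so
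$$\theta:=\frac{n(n+1)}{N(N+\Delta)}\le\frac2{n+3}.$$

Put $m_j=(2d)!\,\Lambda_\mu(V^js^{2d-2j})$ for $0\le j\le d$. We must show that $m_d\ge1$. By Lemma 6, each $m_j\ge0$. For $1\le j<d$ and real $y,z$, the form
$$V^{j-1}s^{2(d-j-1)}(yV+zs^2)^2$$
is a sum of squares. Lemma 6 therefore gives $m_j^2\le m_{j-1}m_{j+1}$.

We have $\mathbb EV(\xi)=1$, so $\mathbb EV(\tau)=1/(n(n+1))$. Also $\sum_iV(e_i)=1$ and $(2d)!\,\mu=(n)_{2d}/(N(N+\Delta))$. By (3),
$$m_0\le(n)_{2d},\qquad m_1=\frac{(n)_{2d}}{n(n+1)}(1-\theta)>0 .$$
It follows that all $m_j$ are positive and that the ratios $m_{j+1}/m_j$ are nondecreasing. Therefore
$$m_d\ge m_1\Big(\frac{m_1}{m_0}\Big)^{d-1}\ge(1-\theta)^d\,\frac{(n+2)_{2d-2}}{(n(n+1))^{d-1}}\ge\Big(\frac{n+1}{n+3}\Big)^d\Big(\frac{n+3}{n+1}\Big)^{2d-2}\ge1 .$$
In the third inequality we used $(n+2)_{2d-2}\ge((n+2)(n+3))^{d-1}$ and $\frac{n+2}n\ge\frac{n+3}{n+1}$. ∎

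## 4. Proof of inequality (1)

**Lemma 8.** *Let $\Lambda$ be a real linear functional on forms of degree $2d$ that is nonnegative on squares and satisfies $\Lambda(V^d)=1$. Put $A_j=\Lambda(V^{d-j}L^{2j})$ for $0\le j\le d$. Then $A_j\succeq0$ and*
$$A_1^2\preceq A_2\preceq A_3^{2/3}\preceq\dots\preceq A_d^{2/d}. \tag{7}$$

*Proof.* Let $F$ be a form of degree $j\le d$ with coefficients in the Hilbert space. These coefficients span a finite-dimensional subspace. Taking real and imaginary parts of coordinates in an orthonormal basis shows that $\|F(t)\|^2$ is a sum of squares of real forms. So is $V$. Hence
$$\Lambda\big(V^{d-j}\|F\|^2\big)\ge0. \tag{8}$$

The choice $F=L^jv$ gives $A_j\succeq0$. For $1\le j<d$, apply (8) to the form $F=VL^{j-1}v+L^{j+1}w$ of degree $j+1$. Since the vectors $v,w$ are arbitrary,
$$\begin{pmatrix}A_{j-1}&A_j\\A_j&A_{j+1}\end{pmatrix}\succeq0. \tag{9}$$

The rest of the proof uses only (9), $A_j\succeq0$ and $A_0=I$. These properties are preserved when each $A_j$ is replaced by $(A_j+\varepsilon I)/(1+\varepsilon)$. Positive powers are norm continuous, so by letting $\varepsilon\downarrow0$ we may assume that all $A_j$ are invertible. Taking Schur complements in (9) gives
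$$A_{j+1}\succeq A_jA_{j-1}^{-1}A_j .$$

We claim that
$$A_{j+1}\succeq A_j^{(j+1)/j}\qquad(1\le j<d). \tag{10}$$
For $j=1$ this holds because $A_0=I$. Let $j\ge2$ and suppose $A_j\succeq A_{j-1}^{j/(j-1)}$. By Löwner–Heinz, $A_{j-1}\preceq A_j^{(j-1)/j}$. Inverting, we obtain
$$A_{j+1}\succeq A_jA_{j-1}^{-1}A_j\succeq A_jA_j^{-(j-1)/j}A_j=A_j^{(j+1)/j}.$$
This proves (10). Raising (10) to the power $2/(j+1)\le1$ gives (7). ∎

By Lemmas 6 and 7, Lemma 8 applies to
$$\Lambda=\Lambda_\mu/c_\mu .$$
We keep this choice for the rest of the paper. By (6), $A_d=D_\mu/c_\mu$.

It remains to compute $A_1=\sum_{i,j}\Lambda(V^{d-1}t_it_j)X_iX_j$. Both $\Lambda$ and $V$ are invariant under permutations of the variables. So the diagonal coefficients have a common value $\rho$, and by (6) the off-diagonal coefficients all equal $\beta_\mu$. Since
$$V=\frac1n\sum_it_i^2-\frac1{n(n-1)}\sum_{i\ne j}t_it_j,$$
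we have $\rho-\beta_\mu=\Lambda(V^d)=1$. Thus
$$A_1=\Lambda(V^{d-1}L^2)=Q+\beta_\mu S^2. \tag{11}$$

The inequality $A_1^2\preceq A_d^{2/d}$ is now (1) for $r=2$. Löwner–Heinz gives (1) for $0<r<2$. ∎

## 5. Optimality and equality in Theorem 1

### Parts (a) and (b)

Let $\gamma_0,\dots,\gamma_n$ be pairwise anticommuting hermitian matrices with $\gamma_i^2=I$. The usual tensor products of Pauli matrices provide such a family. For $\varepsilon\ge0$, set
$$X_i=\frac1{\sqrt{n-1}}\Big(\gamma_i-\frac1n\sum_{j=1}^n\gamma_j\Big)+\sqrt\varepsilon\,\gamma_0\qquad(1\le i\le n).$$
Then $L(t)=(n-1)^{-1/2}\sum_i(t_i-\bar t\,)\gamma_i+\sqrt\varepsilon\,s(t)\gamma_0$, so
$$L(t)^2=\big(V(t)+\varepsilon s(t)^2\big)I .$$
In particular, $D_\mu$, $Q$ and $S^2$ are scalar multiples of $I$, and the value of $r$ plays no role.

For $\varepsilon=0$ we get $Q=I$, $S=0$ and $D_\mu=c_\mu I$. This proves (a).

Put $b=\Lambda(V^{d-1}s^2)$. By (6) and (11), as $\varepsilon\to0$,
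$$D_\mu/c_\mu=\big(1+db\varepsilon+O(\varepsilon^2)\big)I,\qquad Q+\beta_\mu S^2=(1+b\varepsilon)I .$$
Hence $(D_\mu/c_\mu)^{1/d}-(Q+\beta_\mu S^2)=O(\varepsilon^2)$, whereas $S^2=n^2\varepsilon I$. If $\beta_\mu$ is increased, (1) therefore fails for small $\varepsilon>0$. This proves (b).

### Part (c)

By Löwner–Heinz it suffices to treat $2<r\le3$. Let $v,w,f_1,f_2,z$ be an orthonormal basis of $\mathbb R^5$, and write $a\odot b=ab^T+ba^T$. For $M\ge1$, put
$$X_1=v\odot w+w\odot f_1-M\,f_2\odot z,\qquad X_2=w\odot f_2+M\,f_1\odot z,$$
and $X_i=0$ for $i>2$. With $f(t)=t_1f_1+t_2f_2$, we have
$$L(t)v=t_1w,\qquad L(t)w=t_1v+f(t),\qquad L(t)f(t)=(t_1^2+t_2^2)w .$$
So $L(t)^{2d}v$ does not depend on $M$, and by (6) neither does $D_\mu v$. Since $r/d\le2$,
$$\langle D_\mu^{r/d}v,v\rangle\le1+\|D_\mu v\|^2,$$
which is bounded as $M\to\infty$.

Fix $\beta\ge0$ and let $R=Q+\beta S^2$. Then
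$$Rv=(1+\beta)(v+f_1)+\beta f_2,\qquad X_2Rv=(1+\beta)Mz+\beta w .$$
Since $R\succeq X_2^2$, we get $\langle R^3v,v\rangle\ge\|X_2Rv\|^2\ge M^2$. Also $\|R\|\le CM^2$, with $C$ independent of $M$. As $2<r\le3$,
$$\langle R^rv,v\rangle\ge\|R\|^{r-3}\langle R^3v,v\rangle\ge C^{r-3}M^{2r-4}\longrightarrow\infty .$$
This proves (c).

### Part (d)

The stated relations are equivalent to the identity $L(t)^2=V(t)Q$. If it holds, then $S^2=V(1,\dots,1)Q=0$, and $D_\mu=c_\mu Q^d$ by (6). So (1) is an equality.

Conversely, suppose that equality holds in (1) and that $\mu<\mu_{n,d}$. Then $A_d^{2/d}=A_1^2$, and (7) forces $A_2=A_1^2$. For every vector $v$, expanding the square gives
$$\Lambda\big(V^{d-2}\|(L^2-VA_1)v\|^2\big)=\langle(A_2-A_1^2)v,v\rangle=0 .$$
The form inside $\Lambda$ is a sum of squares, so it is identically zero by the strict part of Lemma 6. Hence $L(t)^2=V(t)A_1$ for all $t$. Summing over $t=e_1,\dots,e_n$ gives $A_1=Q$. This proves (d).

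### Part (e)

By the strong law of large numbers, the sample variance $V(\xi)$ tends to $1$ almost surely as $n\to\infty$. It is an average of the variables $(\xi_i-\xi_j)^2/2$. By convexity,
$$\mathbb E\,V(\xi)^{d+1}\le2^{-d-1}\,\mathbb E(\xi_1-\xi_2)^{2d+2}$$
for every $n$. Thus the variables $V(\xi)^d$ are uniformly integrable, and $\mathbb E\,V(\xi)^d\to1$. This completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

Since $\beta_\mu>0$, the case $r=1$ of Theorem 1 gives
$$D_\mu^{1/d}\succeq c_\mu^{1/d}Q\qquad(\mu\le\mu_{n,d}). \tag{12}$$

**(a)** Let $\mu\le\mu_{n,d}$ and let $v$ be a unit vector. Jensen's inequality for the spectral measure of $D_\mu$, together with (12), gives
$$\langle D_\mu v,v\rangle\ge\langle D_\mu^{1/d}v,v\rangle^d\ge c_\mu\langle Qv,v\rangle^d .$$
This proves sufficiency. Conversely, suppose the inequality holds with some $c\ge0$. The optimality of $\mu_{n,d}$ in [GV] forces $\mu\le\mu_{n,d}$. The matrices in the proof of Theorem 1(a) then force $c\le c_\mu$.

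**(b)** By (12) and Weyl's monotonicity principle, the $j$th largest eigenvalue of $D_\mu$ is at least the $j$th largest eigenvalue of $c_\mu Q^d$, for every $j$. Let $U$ map a decreasingly ordered orthonormal eigenbasis of $Q$ to one of $D_\mu$. Then $D_\mu\succeq c_\mu UQ^dU^*$.

**(c)** Take $\mu=\mu_{n,d}$. If $D_\mu v=0$, then $D_\mu^{1/d}v=0$. Since $c_\mu>0$, inequality (12) gives $\sum_i\|X_iv\|^2=0$. So $\ker D_\mu\subseteq\bigcap_i\ker X_i$. The reverse inclusion is immediate. ∎
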